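\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\abar}{\bar\alpha}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\gm}{\gamma^{\uparrow}}

\title{The stability of Stanley's inequalities for partially ordered sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley's inequalities assert the log-concavity of the number of linear extensions of a poset in which the elements of a chain occupy prescribed positions. Ma and Shenfeld characterized when they are equalities. We determine their defect up to a factor linear in the size of the poset, for chains of any length and with no assumption on the poset: the defect is comparable to an explicit count of the violations of the Ma--Shenfeld conditions. The linear order is optimal. The proof uses no convex geometry. It also gives a short proof of the characterization of equality, and a weighted form of the inequalities asked for by Chan and Pak.
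\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Defects of log-concave sequences}
A log-concavity theorem states that the \emph{defects} $a_i^2-a_{i-1}a_{i+1}$ of a sequence are nonnegative. Two finer questions follow: when does a defect vanish, and how large must it be otherwise? The first is answered by a list of structural conditions. The second asks for a \emph{stability} theorem, which bounds the defect from below by the extent to which these conditions fail.

For sequences of mixed volumes, where log-concavity is the Alexandrov--Fenchel inequality, the first question was settled by Shenfeld and van Handel \cite{SvH23} for polytopes and by Xiong and Zou \cite{XZ26} in general. Much less is known about the second. The stability estimate of \cite{XZ26} requires full-dimensional reference bodies, and its constant grows at least exponentially with the dimension, while the polytopes that arise in combinatorics are typically lower-dimensional. This paper answers the second question, with the optimal dependence on the dimension, for Stanley's poset inequalities.

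\subsection{Stanley's inequalities}
We follow the notation of \cite{MS24}. Let $\abar$ be a poset with $n$ elements, let $x_1<\cdots<x_k$ be a chain in $\abar$, and put $\alpha:=\abar\setminus\{x_1,\ldots,x_k\}$. Fix positions $0=i_0<i_1<\cdots<i_k<i_{k+1}=n+1$ and an index $\ell\in[k]$ with $i_{\ell-1}+1<i_\ell<i_{\ell+1}-1$. Consider the linear extensions $\sigma:\abar\to[n]$ with $\sigma(x_j)=i_j$ for all $j\ne\ell$. Let $\cN_-,\cN_=,\cN_+$ be the sets of those for which $\sigma(x_\ell)$ is $i_\ell-1$, $i_\ell$, $i_\ell+1$, respectively, and write $N_\circ:=|\cN_\circ|$. Answering a conjecture from \cite{CFG80}, Stanley \cite[Theorem 3.2]{Sta81} deduced from the Alexandrov--Fenchel inequality that
\begin{equation}\label{eq:Stanley}
\Delta:=N_=^2-N_-N_+\ge0.
\end{equation}

In each of these linear extensions, the positions $i_\ell-1,i_\ell,i_\ell+1$ hold $x_\ell$ and two elements of $\alpha$. The earlier of the two is the \emph{lower companion} of $x_\ell$ and the later is its \emph{upper companion}. The equality cases of \eqref{eq:Stanley} were found in \cite[\S15]{SvH23} for $k=1$, and by Ma and Shenfeld \cite[Theorems 1.3, 1.5, 1.6]{MS24} for all $k$. Roughly, equality with $N_=>0$ means that at most one companion is ever comparable to $x_\ell$, and that the lower and the upper companion are comparable to it equally often. Their proof rests on the classification in \cite{SvH23} and gives no estimate for $\Delta$.

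\subsection{The stability of Stanley's inequalities}
We measure the distance from equality using the set $\cN_=$ alone.

\begin{definition}
Let $U$ (resp.\ $L$) be the number of $\sigma\in\cN_=$ whose upper (resp.\ lower) companion is comparable to $x_\ell$. Let $F$ be the number of $\sigma\in\cN_=$ whose companions are comparable to each other, at least one of them being comparable to $x_\ell$. Set
\[
\Gamma:=(U-L)^2+N_=F.
\]
\end{definition}

\begin{theorem}[\textbf{Stability of Stanley's inequalities}]\label{thm:main}
For every poset $\abar$, every $k\ge1$, and all positions as above,
\[
\frac{\Gamma}{14\,n}\ \le\ N_=^2-N_-N_+\ \le\ 2\,\Gamma .
\]
\end{theorem}

Neither bound can be improved by more than an absolute constant.

\begin{example}\label{ex:sharp}
Take $k=1$, $i_1=2$, and $1\le m\le q:=n-2$. Let the only relations of $\abar$ be $x_1<y_1,\ldots,x_1<y_m$. The number of linear extensions with $x_1$ in position $i$ is $\binom{n-i}{m}m!\,(n-1-m)!$. Hence
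\[
\frac{N_+}{N_=}=\frac{q-m}{q},\qquad \frac{N_-}{N_=}=\frac{q+1}{q+1-m},\qquad \frac{\Delta}{N_=^2}=\frac{m}{q(q+1-m)}.
\]
Here $L=F=0$ and $U=N_=-N_+$, so
\[
\Gamma=(N_=-N_+)^2=\frac{m(q+1-m)}{q}\,\Delta.
\]
For $m=1$ this is $\Gamma=\Delta$, and for $m=\lfloor (n-1)/2\rfloor$ it gives $\Gamma\ge n\Delta/4$. Adjoining chain elements below and above the whole poset leaves all counts unchanged, so the same behavior occurs for every fixed $k$ and $\ell$.
\end{example}

The upper bound in Theorem \ref{thm:main} is elementary. The lower bound comes from the following strengthening of \eqref{eq:Stanley}, whose proof takes up most of the paper. Let $E_\pm$ be the number of $\sigma\in\cN_\pm$ in which both companions are comparable to $x_\ell$.

\begin{theorem}[\textbf{Strengthened Stanley inequalities}]\label{thm:strong}
We have
\[
N_=^2\ge\Big(N_-+\frac{E_-}{7(n-i_\ell)}\Big)N_+\qquad\text{and}\qquad N_=^2\ge N_-\Big(N_++\frac{E_+}{7(i_\ell-1)}\Big).
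\]
\end{theorem}

Ma and Shenfeld showed that the only geometric progressions in Stanley's sequences are the constant ones. This fact has a quantitative form which does not mention companions. Its order is again optimal by Example \ref{ex:sharp}.

\begin{corollary}[\textbf{Almost geometric progressions are almost constant}]\label{cor:flat}
We have
\[
N_=^2-N_-N_+\ \ge\ \frac{1}{7n}\big(N_=-\min\{N_-,N_+\}\big)^2.
\]
\end{corollary}

Setting $\Delta=0$ recovers the main theorems of \cite{MS24}, together with a shorter criterion for equality. The notion of a supercritical poset is recalled in Section \ref{sec:supercrit}.

\begin{corollary}[\textbf{Extremals}]\label{cor:ext}
Equality holds in \eqref{eq:Stanley} if and only if $F=0$ and $U=L$. If equality holds and $N_=>0$, then:
\begin{enumerate}[(i)]
\item $N_-=N_==N_+$.
\item In every $\sigma\in\cN_-\cup\cN_=\cup\cN_+$ at most one companion is comparable to $x_\ell$. If one is, the two companions are incomparable to each other.
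\item In each of $\cN_-,\cN_=,\cN_+$, the lower companion is comparable to $x_\ell$ exactly $U$ times, and so is the upper companion.
\item If $\abar$ is supercritical, or if $\ell\in\{1,k\}$, then $U=L=0$.
\end{enumerate}
\end{corollary}

The case $k=2$ of (iv) is due to Chan and Pak \cite[Lemma 9.1]{CP24}.

\begin{remark}[\textbf{$k=1$}]
For a single element, Virtanen \cite{Vir26} recently proved a conjectured refinement of \eqref{eq:Stanley} by means of Fishburn's correlation inequality. His Theorem 1.1(2) implies $\Delta\ge N_=\max\{U,L\}/n$, which is stronger than our lower bound in that case. The new content of Theorem \ref{thm:main} is thus for $k\ge2$, where we know of no earlier stability estimate. A bound of Virtanen's form is false in general: the poset of \cite[Example 1.4]{MS24} has $k=3$, $\Delta=0$ and $U=L=1$.
\end{remark}

\begin{remark}[\textbf{Complexity}]
For $k\ge3$, deciding whether $\Delta=0$ is not in the polynomial hierarchy unless the hierarchy collapses \cite[Theorem 1.3]{CP24}. So one cannot expect to replace $\Gamma$ by a function in $\#\mathsf P$. Theorem \ref{thm:main} shows that, up to a linear factor, one squared difference of counting functions is all that needs to be added.
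\end{remark}

\begin{remark}[\textbf{What remains open}]
We do not determine the best constant $c$ in $\Gamma\le cn\Delta$; it lies between $1/4$ and $14$. Nor do we know whether $n$ can be replaced by the number of elements comparable to $x_\ell$, as Example \ref{ex:sharp} would allow.
\end{remark}

\subsection{Hyperbolic forms and their perturbations}
Inequality \eqref{eq:Stanley} says that a $2\times2$ matrix has at most one positive eigenvalue. We embed this matrix in a larger quadratic form, with an extra coordinate for each maximal element, and prove the same property for the larger form by removing maximal elements one at a time. This is the Bochner method of Shenfeld and van Handel \cite{SvH19}, in the combinatorial shape given to it by Chan and Pak \cite{CP21}, who treated $k=1$. Leake, Lindberg and Oveis Gharan \cite{LLO25} gave another spectral proof for $k=1$, and also studied weighted linear extensions. To reach all $k$ we encode the chain in a system of weights, which yields the following result.

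\begin{theorem}[\textbf{Weighted Stanley inequalities}]\label{thm:weighted}
Let $w_0,\ldots,w_k:\alpha\to(0,\infty)$ be such that each ratio $w_j/w_{j-1}$ is order-preserving. Let $j(\sigma,y)$ be the number of chain elements that precede $y$ in $\sigma$, and put
$W_\circ:=\sum_{\sigma\in\cN_\circ}\prod_{y\in\alpha}w_{j(\sigma,y)}(y)$. Then $W_=^2\ge W_-W_+$.
\end{theorem}

For $k=1$ this is \cite[Theorem 1.35]{CP21}. A weighted version for general $k$ was asked for in \cite[Open Problem 9.8]{CP25}.

To obtain stability we add a positive semidefinite correction to the form, and show that the reciprocal of its permissible size grows by a constant at each removal. A recursion of this kind underlies Oppenheim's trickle-down theorem \cite{Opp18} and van Handel's work on the local logarithmic Brunn--Minkowski inequality \cite{vH23}. The new ingredient here is the correction itself. It has to vanish in all the equality cases of \cite{MS24}, so a uniform spectral gap is not available.

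\subsection{Organization of paper}
Section \ref{sec:prelim} introduces weights and collects facts about quadratic forms. Section \ref{sec:linext} deduces Theorem \ref{thm:main}, Corollary \ref{cor:flat} and most of Corollary \ref{cor:ext} from Theorem \ref{thm:strong}. Section \ref{sec:outline} outlines the remaining argument. Section \ref{sec:forms} constructs the forms and proves Theorem \ref{thm:weighted}, and Section \ref{sec:correction} proves Theorem \ref{thm:strong}. Section \ref{sec:supercrit} proves Corollary \ref{cor:ext}(iv). A notation index follows.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and weights}
For $\gamma\subseteq\alpha$ we write $\gm$ for the set of maximal elements of $\gamma$, and $\gamma-y$ for $\gamma\setminus\{y\}$. An \emph{ordering} of $\gamma$ is a listing of its elements that respects the partial order. For $y\in\alpha$ and $0\le j\le k$ let
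\[
l(y):=|\{i:x_i<y\}|,\qquad r(y):=k-|\{i:x_i>y\}|,\qquad \beta_j:=\{y\in\alpha:l(y)\le j\le r(y)\}.
\]
The functions $l\le r$ are order-preserving, and $\beta_j$ consists of the elements that may be placed after exactly $j$ chain elements.

A \emph{weight system} is a family of functions $\omega_0,\ldots,\omega_k:\alpha\to[0,\infty)$. It is \emph{regular} if all values are positive and each $\omega_j/\omega_{j-1}$ is order-preserving. It is \emph{admissible} if it is a limit of regular systems. Let $e_0,\ldots,e_k$ be the standard basis of $\R^{k+1}$. Given $a\in\mathbb Z_{\ge0}^{k+1}$ with $|a|:=\sum_ja_j=|\gamma|$, let $j_1\le\cdots\le j_{|\gamma|}$ be the sequence in which $j$ occurs $a_j$ times, and put
\[
Z_\gamma(a):=\sum_{\text{orderings }(z_p)\text{ of }\gamma}\ \prod_p\omega_{j_p}(z_p),\qquad Z_\varnothing(0):=1.
\]
We say that $z_p$ is placed at \emph{level} $j_p$. If $j$ is the largest index with $a_j>0$, removal of the last element gives
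\begin{equation}\label{eq:rec}
Z_\gamma(a)=\sum_{y\in\gm}\omega_j(y)\,Z_{\gamma-y}(a-e_j).
\end{equation}
Define $b^*$ by $b^*_j:=i_{j+1}-i_j-1-1_{j\in\{\ell-1,\ell\}}$.

\begin{lemma}\label{lem:weights}
If $(w_j)$ is regular, then $\omega_j:=w_j1_{\beta_j}$ is admissible, and
\[
W_+=Z_\alpha(b^*+2e_{\ell-1}),\qquad W_==Z_\alpha(b^*+e_{\ell-1}+e_\ell),\qquad W_-=Z_\alpha(b^*+2e_\ell).
\]
\end{lemma}

\begin{proof}
Let $\rho_j(y)$ be the distance from $j$ to the interval $[l(y),r(y)]$. The function $\rho_{j-1}-\rho_j=1_{l\ge j}-1_{r<j}$ is order-preserving. Hence $(w_j\varepsilon^{\rho_j})$ is regular for $0<\varepsilon<1$, and it tends to $(\omega_j)$ as $\varepsilon\to0$. For the identities, insert $x_j$ between levels $j-1$ and $j$ of an ordering of $\alpha$. The result is a linear extension of $\abar$ exactly when, for each $j$, the elements at level $j$ lie in $\beta_j$.
\end{proof}

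\subsection{Hyperbolic forms}
For a symmetric bilinear form $Q$ on a finite-dimensional real space we write $Q(f):=Q(f,f)$. We call $Q$ \emph{hyperbolic} if it has at most one positive eigenvalue. This property is preserved by limits, by linear substitutions, and by subtracting a positive semidefinite form. A form that is nonpositive on a hyperplane is hyperbolic.

\begin{lemma}\label{lem:hyp}
Let $Q$ be hyperbolic and let $Q(u)\ge0$.
\begin{enumerate}[(a)]
\item $Q(u)Q(f)\le Q(u,f)^2$ for every $f$.
\item Suppose $Q(u,\cdot)\ne0$ and $Q(u,f)=0$. Then $Q(f)\le0$. If $Q(f)=0$, then $Q(f,\cdot)$ is a multiple of $Q(u,\cdot)$, and it is zero when $Q(u)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, $Q$ would be positive definite on the plane spanned by $u$ and $f$. The first claim of (b) follows from (a) when $Q(u)>0$. When $Q(u)=0$, choose $h$ with $Q(u,h)>0$, apply (a) to $u+\varepsilon h$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Thus $Q$ is negative semidefinite on the hyperplane $\{Q(u,\cdot)=0\}$. If $Q(f)=0$, then $Q(f,\cdot)$ vanishes on this hyperplane by Cauchy--Schwarz, so $Q(f,\cdot)=cQ(u,\cdot)$. Evaluating at $u$ gives $cQ(u)=0$.
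\end{proof}

\begin{lemma}\label{lem:pencil}
Let $Q$ be hyperbolic, $\Phi$ positive semidefinite, and $\lambda_1>0$. Suppose that $\Phi(f)=0$ whenever $0\le\lambda<\lambda_1$ and $f\in\ker(Q+\lambda\Phi)$. Then $Q+\lambda_1\Phi$ is hyperbolic.
\end{lemma}

\begin{proof}
Every such $f$ lies in $\ker\Phi$, hence also in $\ker Q$. On the quotient by $\ker Q\cap\ker\Phi$, the forms $Q+\lambda\Phi$ with $0\le\lambda<\lambda_1$ are therefore nondegenerate, so they all have the signature of $Q$. Now let $\lambda\uparrow\lambda_1$.
\end{proof}

We will repeatedly use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\frac{(\xi+\eta)^2}{p+q}\le\frac{\xi^2}{p}+\frac{\eta^2}{q}\qquad(p,q>0).
\end{equation}

\section{Linear extensions}\label{sec:linext}

\subsection{Decompositions}
The swaps used here are those of \cite[Lemma 3.1]{MS24}. Partition $\cN_=$ according to whether neither companion, only the upper one, only the lower one, or both are comparable to $x_\ell$. Let $A,B,C,D$ be the sizes of these four classes. Let $R_-$ and $R_+$ count the members of the second and the third class, respectively, whose companions are comparable to each other. Then
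\[
N_==A+B+C+D,\qquad U-L=B-C,\qquad F=D+R_-+R_+.
\]

\begin{lemma}\label{lem:swap}
We have $N_-=A+2B-R_-+E_-$ and $N_+=A+2C-R_++E_+$.
\end{lemma}

\begin{proof}
Let $\sigma\in\cN_-$ read $x_\ell,u,w$ in the three distinguished positions. If $u$ is incomparable to $x_\ell$, rearrange them as $u,x_\ell,w$. This is a bijection onto the first two classes of $\cN_=$. If $x_\ell<u$ and $w$ is incomparable to $x_\ell$, then $u$ and $w$ are incomparable, and we rearrange them as $w,x_\ell,u$. This is a bijection onto the $B-R_-$ members of the second class with incomparable companions. The remaining $\sigma$ are counted by $E_-$. The second identity is dual.
\end{proof}

Discarding the extensions counted by $E_\pm$ leaves a defect that is visibly nonnegative. Put
\[
\Delta_0:=N_=^2-(N_--E_-)(N_+-E_+).
\]

\begin{lemma}\label{lem:Delta0}
We have $\Gamma/2\le\Delta_0\le2\Gamma$.
\end{lemma}

\begin{proof}
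Write $N:=N_=$, $\delta:=B-C$, $S:=D+(R_-+R_+)/2$, $\rho:=(R_--R_+)/2$, and $T:=\delta-\rho$. By Lemma \ref{lem:swap},
\begin{equation}\label{eq:ST}
N_--E_-=N-S+T,\qquad N_+-E_+=N-S-T,\qquad \Delta_0=T^2+S(2N-S).
\end{equation}
Note that $|\delta|\le N$, that $|\rho|\le F/2\le S$, and that $S+|\rho|\le F\le N$. Hence
\[
\Delta_0\le\delta^2+2N(S+|\rho|)\le\delta^2+2NF\le 2\Gamma.
\]
In the other direction, $S(2N-S)\ge\frac F2(2N-\frac F2)\ge\frac34NF$ and $\delta^2\le2T^2+2\rho^2\le2T^2+\frac12NF$. So $\Gamma\le2T^2+\frac32NF\le2\Delta_0$.
\end{proof}

\subsection{Reduction to Theorem \ref{thm:strong}}
Assume Theorem \ref{thm:strong} for the rest of this section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $0\le\Delta_0-\Delta\le E_-N_++E_+N_-$. By Theorem \ref{thm:strong} the right side is at most $7(n-i_\ell)\Delta+7(i_\ell-1)\Delta$. Therefore
\begin{equation}\label{eq:two}
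\Delta\le\Delta_0\le7n\Delta,
\end{equation}
and Lemma \ref{lem:Delta0} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
By duality we may assume $N_+\le N_-$, and then $N_+\le N_=$ by \eqref{eq:Stanley}. Put $X:=N_+-E_+\ge0$. By \eqref{eq:ST}, $N_--E_-\le2N_=-X$. Thus $\Delta_0\ge(N_=-X)^2\ge(N_=-N_+)^2$, and \eqref{eq:two} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}, except for (iv)]
By Theorem \ref{thm:main}, $\Delta=0$ if and only if $\Gamma=0$. As $F\le N_=$, this means $F=0$ and $U=L$; equivalently, $D=R_\pm=0$ and $B=C$. If also $N_=>0$, then $N_\pm>0$, and Theorem \ref{thm:strong} gives $E_\pm=0$. Statements (i)--(iii) now follow from Lemma \ref{lem:swap} and its bijections, which preserve the pair of companions.
\end{proof}

\section{Proof outline}\label{sec:outline}
Think of the two companions as two extra elements that must be accommodated. The numbers $N_\circ$ record the ways of placing them next to $x_\ell$. We enlarge the matrix of these numbers to a form $Q$ that also records the ways of placing them at the very top of the ordering. Conditioning on the last element bounds $Q$ by a sum of forms of the same kind for smaller posets, called its \emph{links}. Section \ref{sec:forms} deduces from this that $Q$ is hyperbolic.

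Theorem \ref{thm:strong} asks for more: the entry $N_-$ must be increased by a multiple of $E_-$. Once everything after the companions has been removed, this is easy, since $E_->0$ then forces $Q$ to be a product of two linear forms. As the removed elements are put back, each pair counted by $E_-$ is carried upward through the poset, until one of its members is stopped by a chain element. The correction attaches to each pair the square of one coordinate, that of the member \emph{which is stopped first}. This choice keeps the correction dominated by the row sums of $Q$, which is what the inductive step needs. Putting back an element of $\alpha$ increases the reciprocal of the size of the correction by $7$, and putting back a chain element increases it by $1$. Section \ref{sec:correction} carries this out, recording the pairs in a matrix $M$.

\section{The quadratic forms}\label{sec:forms}
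Throughout this section the weight system is admissible.

\subsection{States and links}
A \emph{state} is a triple $(\gamma,b,j)$, where $\gamma\subseteq\alpha$, $0\le j\le k$, and $b\in\mathbb Z_{\ge0}^{k+1}$ satisfies $|b|=|\gamma|-2$ and $b_i=0$ for $i>j$. For $y\in\gm$ define
\[
\pi_y:(\gamma-y)^\uparrow\to\gm,\qquad \pi_y(w):=\begin{cases}w&\text{if }w\in\gm,\\ y&\text{otherwise.}\end{cases}
\]
In the second case $w<y$.

\begin{definition}
Let $V$ be the real vector space with basis $(g_y)_{y\in\gm}$ and $e_0,\ldots,e_j$. The \emph{form of the state} $(\gamma,b,j)$ is the symmetric bilinear form $Q$ on $V$ with
\begin{align*}
Q(e_i,e_{i'})&:=Z_\gamma(b+e_i+e_{i'}),\\
Q(g_y,e_i)&:=\omega_j(y)\,Z_{\gamma-y}(b+e_i),\\
Q(g_y,g_z)&:=\omega_j(y)\sum_{w\in\pi_y^{-1}(z)}\omega_j(w)\,Z_{\gamma-y-w}(b).
\end{align*}
We write $f_y$ for the $g_y$-coordinate of $f\in V$, and put $v:=\sum_yg_y$ and $d_y:=Q(g_y,v)$.
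\end{definition}

For $y\ne z$ the last entry is $\omega_j(y)\omega_j(z)Z_{\gamma-y-z}(b)$, so $Q$ is indeed symmetric. All entries are nonnegative, and \eqref{eq:rec} gives
\begin{equation}\label{eq:v}
Q(v,\cdot)=Q(e_j,\cdot).
\end{equation}

Suppose now that $b_j>0$. For $y\in\gm$, let $\pi_y^*$ be the linear map from $V$ to the space of the state $(\gamma-y,b-e_j,j)$ that fixes each $e_i$ and sends $g_z$ to $\sum_{w\in\pi_y^{-1}(z)}g_w$. It sends $v$ to the vector $v$ of the smaller state. The \emph{link} $Q_y$ is the form on $V$ obtained by composing the form of the smaller state with $\pi_y^*$ and multiplying by $\omega_j(y)$. Its entries are nonnegative as well.

\begin{lemma}\label{lem:links}
Let $b_j>0$. For $i\le j$, let $P_i$ be the form of the state $(\gamma,b-e_j+e_i,j)$.
\begin{enumerate}[(a)]
\item $Q_y(e_i,\cdot)=P_i(g_y,\cdot)$ and $Q(e_i,\cdot)=P_i(v,\cdot)$. In particular, $Q_y(v,\cdot)=Q(g_y,\cdot)$ and $Q_y(v)=d_y$.
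\item There are numbers $c_{zz'}=c_{z'z}\ge0$, indexed by distinct $z,z'\in\gm$, such that
\[
\sum_{y\in\gm}Q_y=Q+\cL,\qquad\text{where}\quad\cL(f)=\sum_{\{z,z'\}}c_{zz'}(f_z-f_{z'})^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b':=b-e_j+e_i$. Both sides of the first identity take the value $\omega_j(y)Z_{\gamma-y}(b'+e_{i'})$ at $e_{i'}$, and the value $\omega_j(y)\sum_{w\in\pi_y^{-1}(z)}\omega_j(w)Z_{\gamma-y-w}(b')$ at $g_z$. By \eqref{eq:v}, $P_i(v,\cdot)=P_i(e_j,\cdot)$, and this equals $Q(e_i,\cdot)$ by definition. For the last claim take $i=j$ and use \eqref{eq:v} for the smaller state.

(b) Put $\cL:=\sum_yQ_y-Q$. By (a), its kernel contains $v$ and every $e_i$. It remains to show that $c_{zz'}:=-\cL(g_z,g_{z'})\ge0$ for $z\ne z'$. By \eqref{eq:rec},
\[
Q(g_z,g_{z'})=\sum_{u\in(\gamma-z-z')^\uparrow}\omega_j(z)\omega_j(z')\omega_j(u)\,Z_{\gamma-z-z'-u}(b-e_j).
\]
For $y\notin\{z,z'\}$, the number $Q_y(g_z,g_{z'})$ is the term $u=y$ of this sum. The number $Q_z(g_z,g_{z'})$ is the sum of the terms with $u<z$ and $u\not<z'$, and symmetrically for $Q_{z'}(g_z,g_{z'})$. No term is used twice.
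\end{proof}

\subsection{Hyperbolicity}

\begin{theorem}\label{thm:hyp}
The form of every state is hyperbolic.
\end{theorem}

\begin{proof}
The entries of $Q$ are polynomials in the weights, so we may assume that the weights are regular. We use induction on $|\gamma|+j$.

\emph{Case 1: $b_j=0$ and $j=0$.} Then $|\gamma|=2$. By \eqref{eq:v} it suffices to consider the span of the $g_y$. Either this span is a line, or $Q$ is given on it by a $2\times2$ matrix with zero diagonal. In both cases $Q$ is hyperbolic.

\emph{Case 2: $b_j=0$ and $j>0$.} By \eqref{eq:v} we may discard $e_j$. Let $Q^\circ$ be the form of $(\gamma,b,j-1)$, and let $J$ fix $e_0,\ldots,e_{j-1}$ and multiply $g_y$ by $\omega_j(y)/\omega_{j-1}(y)$. The forms $Q$ and $Q^\circ(J\cdot,J\cdot)$ have the same entries except at $(g_y,g_y)$. There the latter is at least as large, because
\[
\omega_j(w)\le\frac{\omega_j(y)}{\omega_{j-1}(y)}\,\omega_{j-1}(w)\qquad\text{for }w<y.
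\]
Since $Q^\circ$ is hyperbolic, so is $Q$.

\emph{Case 3: $b_j>0$.} The links are hyperbolic and $d_y>0$. Lemmas \ref{lem:links} and \ref{lem:hyp}(a) give
\begin{equation}\label{eq:Bochner}
Q(f)\le\sum_yQ_y(f)\le\sum_y\frac{Q(g_y,f)^2}{d_y}\qquad\text{for all }f\in V.
\end{equation}
Let $Q(v,f)=0$; we show that $Q(f)\le0$. For $h$ in the span of the $g_y$ put
\[
(\mathsf Dh)_y:=d_yh_y-Q(g_y,h)=\sum_zQ(g_y,g_z)(h_y-h_z).
\]
This is the Laplacian of a complete graph with positive edge weights. It is positive semidefinite, and its range consists of the vectors with zero sum. Hence we can choose $h$ with $(\mathsf Dh)_y=Q(g_y,f)$, that is, $Q(g_y,f+h)=d_yh_y$, for all $y$. Applying \eqref{eq:Bochner} to $f+h$ gives
\[
Q(f+h)\le\sum_yd_yh_y^2=Q(h,f+h).
\]
Therefore $Q(f)\le-Q(h,f)=-\sum_yh_y(\mathsf Dh)_y\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Take the weights of Lemma \ref{lem:weights} and the state $(\alpha,b^*,k)$. Apply Lemma \ref{lem:hyp}(a) to $e_{\ell-1}$ and $e_\ell$.
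\end{proof}

When weights vanish, a link may have $v$ in its kernel. The next lemma will handle such links.

\begin{lemma}\label{lem:deg}
Let $b_j>0$ and $i\le j$. If $Q_y(e_i,v)=0$ and $Q_y(e_i,\cdot)\ne0$, then $Q(e_i,\cdot)=c\,Q_y(e_i,\cdot)$ for some $c\ge1$.
\end{lemma}

\begin{proof}
The form $P_i$ of Lemma \ref{lem:links} is hyperbolic and has nonnegative entries. The assumptions say that $P_i(g_y,v)=0$ and $P_i(g_y,\cdot)\ne0$. By Lemma \ref{lem:hyp}(b), $P_i(v)=0$ and $P_i(v,\cdot)=cP_i(g_y,\cdot)$. Nonnegativity of the entries gives $c\ge1$.
\end{proof}

\section{The correction}\label{sec:correction}
From now on $\omega_j=1_{\beta_j}$, so that $Z_\gamma(a)$ counts orderings, and all states have $j\ge\ell$. We restrict all forms to the subspace $V'\subseteq V$ of vectors
\[
f=se_{\ell-1}+te_\ell+\sum_{y\in\gm}f_yg_y.
\]

\subsection{The inductive statement}
Let $E=E(\gamma,b)$ be the number of orderings counted by $Z_\gamma(b+2e_\ell)$ in which the first two elements at level $\ell$ both lie above $x_\ell$ in $\abar$. Thus $E\le Q(e_\ell)$ and $E(\alpha,b^*)=E_-$.

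Let $\prec$ be an arbitrary total order on $\gm$, and write $y\wedge z$ for the $\prec$-smaller of $y$ and $z$. For a symmetric matrix $M$ indexed by $\gm$, put $|M|:=\sum_{y,z}M_{yz}$ and
\begin{equation}\label{eq:Phi}
\Phi[E,M](f):=(E-|M|)\,t^2+\sum_{y,z\in\gm}M_{yz}\,(t+f_{y\wedge z})^2.
\end{equation}
We call $M$ \emph{feasible} if $|M|\le E$ and $0\le M_{yz}\le Q(g_y,g_z)$ for all $y,z$. In that case $\Phi[E,M]$ is positive semidefinite. Finally, let
\[
\Lambda(b,j):=1+(j-\ell)+7\sum_{i\ge\ell}b_i.
\]

\begin{proposition}\label{prop:corr}
For every state $(\gamma,b,j)$ with $j\ge\ell$ and every total order on $\gm$, there is a feasible matrix $M$ such that $Q+\Phi[E,M]/\Lambda(b,j)$ is hyperbolic on $V'$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Apply the proposition to $(\alpha,b^*,k)$. Since $(k-\ell)+\sum_{i\ge\ell}b^*_i=n-i_\ell-1$, we have $\Lambda:=\Lambda(b^*,k)\le7(n-i_\ell)$. In the basis $e_{\ell-1},e_\ell$, the corrected form has the matrix
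\[
\begin{pmatrix}N_+&N_=\\N_=&N_-+E_-/\Lambda\end{pmatrix}.
\]
Lemma \ref{lem:hyp}(a) gives the first inequality. The second is the first for the dual poset.
\end{proof}

We prove Proposition \ref{prop:corr} by induction on $|\gamma|+j$, treating the three possible cases in the next three subsections. Whenever $E=0$ we can take $M=0$, by Theorem \ref{thm:hyp}.

\subsection{The base case}
Let $j=\ell$, $b_\ell=0$, and $E>0$. No element above $x_\ell$ can be placed below level $\ell$. Hence $\gamma$ contains exactly two elements $u,w$ above $x_\ell$, both lie in $\beta_\ell$, and no other element of $\gamma$ lies above either of them. Every ordering that contributes to an entry of $Q$ has $u$ and $w$ as its last two elements, both at level $\ell$. Thus $e_{\ell-1}\in\ker Q$, and by \eqref{eq:v},
\[
Q(f)=\sum_{y,z}Q(g_y,g_z)(t+f_y)(t+f_z).
\]
Take $M_{yz}:=Q(g_y,g_z)$, which is feasible since $|M|=Q(e_\ell)=E$. If $u<w$, then both $Q$ and $\Phi[E,M]$ equal $E(t+f_w)^2$. If $u$ and $w$ are incomparable and $u\prec w$, then
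\[
Q(f)=E\,(t+f_u)(t+f_w),\qquad \Phi[E,M](f)=E\,(t+f_u)^2.
\]
In both cases $Q+\Phi[E,M]$ vanishes on a hyperplane, so it is hyperbolic.

\subsection{Putting back a chain element}
Let $j>\ell$, $b_j=0$, and $E>0$. Then $\gamma$ has an ordering that uses only levels below $j$, so $l(y)<j$ for all $y\in\gamma$. Consequently $\gamma\cap\beta_j\subseteq\beta_{j-1}$.

Let $Q^\circ$ be the form of $(\gamma,b,j-1)$; this state has the same $E$ and the same $V'$. Let $J$ be the projection of $V'$ that sets $f_y=0$ for $y\notin\beta_j$. Comparing entries gives
\begin{equation}\label{eq:level}
Q^\circ(Jf)=Q(f)+\sum_{y\in\gm\cap\beta_j}\eta_yf_y^2,\qquad \eta_y:=Q^\circ(g_y)-Q(g_y)\ge0.
\end{equation}
Modify $\prec$ by moving the elements outside $\beta_j$ to the front. For this order, the induction hypothesis gives a feasible $M^\circ$ such that $Q^\circ+\Phi^\circ/\Lambda$ is hyperbolic, where $\Phi^\circ:=\Phi[E,M^\circ]$ and $\Lambda:=\Lambda(b,j-1)$. Define
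\[
M_{yz}:=\min\{M^\circ_{yz},\,Q(g_y,g_z)\},
\]
which is feasible, and let $\Phi:=\Phi[E,M]$ for the original order.

If $y$ or $z$ is outside $\beta_j$, then $M_{yz}=0$, and the pair $(y,z)$ contributes $M^\circ_{yz}t^2$ to $\Phi^\circ(Jf)$. If $y\ne z$ both lie in $\beta_j$, then $M_{yz}=M^\circ_{yz}$. If $y\in\beta_j$, then $\delta_y:=M^\circ_{yy}-M_{yy}$ lies in $[0,\eta_y]$. So $\Phi(f)$ is obtained from the sum of squares $\Phi^\circ(Jf)$ by replacing the parts $\delta_y(t+f_y)^2$ with $\delta_yt^2$. By \eqref{eq:CS},
\[
\frac{t^2}{\Lambda+1}\le\frac{(t+f_y)^2}{\Lambda}+f_y^2.
\]
Together with \eqref{eq:level} this gives
\[
Q(f)+\frac{\Phi(f)}{\Lambda+1}\le Q^\circ(Jf)+\frac{\Phi^\circ(Jf)}{\Lambda}.
\]
The right side is hyperbolic, hence so is the left, and $\Lambda+1=\Lambda(b,j)$.

\subsection{Putting back a maximal element}
Let $b_j>0$ and put $\Lambda:=\Lambda(b-e_j,j)$, so that $\Lambda(b,j)=\Lambda+7$.

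\medskip\noindent\emph{Step 1: the corrections of the links.}
Put $E_y:=\omega_j(y)E(\gamma-y,b-e_j)$ for $y\in\gm$. The last element of an ordering counted by $E$ is not among the first two at level $\ell$, so $E=\sum_yE_y$. Also $E_y\le Q_y(e_\ell)$.

For $y\in\gm\cap\beta_j$, choose a total order on $(\gamma-y)^\uparrow$ for which $\pi_y$ is nondecreasing. Then $\pi_y(w\wedge w')=\pi_y(w)\wedge\pi_y(w')$. Apply the induction hypothesis to $(\gamma-y,b-e_j,j)$, and sum the entries of the resulting matrix over the fibers of $\pi_y$. This gives a symmetric matrix $M^y$ indexed by $\gm$ such that
\begin{equation}\label{eq:My}
0\le M^y_{zz'}\le Q_y(g_z,g_{z'}),\qquad |M^y|\le E_y,\qquad H_y:=Q_y+\Phi_y/\Lambda\ \text{ is hyperbolic},
\end{equation}
where $\Phi_y:=\Phi[E_y,M^y]$. For $y\notin\beta_j$ we have $Q_y=0$, and \eqref{eq:My} holds with $M^y:=0$. Put $\widetilde M:=\sum_yM^y$ and $\widetilde\Phi:=\sum_y\Phi_y=\Phi[E,\widetilde M]$.

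\medskip\noindent\emph{Step 2: restoring feasibility.}
By Lemma \ref{lem:links}(b),
\[
\widetilde M_{zz'}\le Q(g_z,g_{z'})-c_{zz'}\quad(z\ne z'),\qquad \widetilde M_{zz}\le Q(g_z)+\sum_{z'\ne z}c_{zz'}.
\]
So only the diagonal of $\widetilde M$ can be too large, and there is room for the excess off the diagonal. Choose $\theta_z\in[0,1]$ with $\theta_z\sum_{z'\ne z}c_{zz'}=\max\{\widetilde M_{zz}-Q(g_z),0\}$, and define
\[
M_{zz}:=\min\{\widetilde M_{zz},Q(g_z)\},\qquad M_{zz'}:=\widetilde M_{zz'}+\tfrac12(\theta_z+\theta_{z'})c_{zz'}\quad(z\ne z').
\]
Then $|M|=|\widetilde M|\le E$, and $M$ is feasible. The form $\Phi:=\Phi[E,M]$ is obtained from the sum of squares $\widetilde\Phi$ by replacing, for each $z\prec z'$, the part $\theta_{z'}c_{zz'}(t+f_{z'})^2$ of the diagonal term at $z'$ with $\theta_{z'}c_{zz'}(t+f_z)^2$. By \eqref{eq:CS},
\[
\frac{(t+f_z)^2}{\Lambda+3}\le\frac{(t+f_{z'})^2}{\Lambda+2}+(f_z-f_{z'})^2,
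\]
and therefore
\begin{equation}\label{eq:convert}
\frac{\Phi}{\Lambda+3}\le\frac{\widetilde\Phi}{\Lambda+2}+\cL.
\end{equation}
Collecting terms in \eqref{eq:Phi}, and using feasibility and \eqref{eq:My}, we also have
\begin{equation}\label{eq:cap}
\Phi(f)=(E-|M|)t^2+\sum_ym_y(t+f_y)^2\quad\text{with }0\le m_y\le2d_y,\qquad \Phi_y(v)=|M^y|\le d_y.
\end{equation}

\medskip\noindent\emph{Step 3: the estimate in one link.}
Let $0\le\lambda<1/(\Lambda+7)$ and $f\in\ker(Q+\lambda\Phi)$. Pairing $f$ with $e_{\ell-1}$, with $g_y$, and with itself gives
\begin{equation}\label{eq:ker}
Q(e_{\ell-1},f)=0,\qquad Q_y(v,f)=Q(g_y,f)=-\lambda m_y(t+f_y),\qquad Q(f)=-\lambda\Phi(f).
\end{equation}
We claim that for every $y\in\gm$,
\begin{equation}\label{eq:claim}
H_y(f)\le4\lambda^2m_y(t+f_y)^2+\frac{2\,\Phi_y(f)}{\Lambda(\Lambda+2)}.
\end{equation}

Suppose first that $d_y>0$. By \eqref{eq:cap},
\[
H_y(v)=d_y+\frac{\Phi_y(v)}{\Lambda}\ge\frac{d_y}2+\frac{\Lambda+2}{2\Lambda}\,\Phi_y(v).
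\]
Lemma \ref{lem:hyp}(a), \eqref{eq:ker} and \eqref{eq:CS} give
\[
H_y(f)\le\frac{\big(-\lambda m_y(t+f_y)+\Phi_y(v,f)/\Lambda\big)^2}{H_y(v)}\le\frac{2\lambda^2m_y^2(t+f_y)^2}{d_y}+\frac{2\,\Phi_y(v,f)^2}{\Lambda(\Lambda+2)\,\Phi_y(v)}.
\]
If $\Phi_y(v)=0$, then $\Phi_y(v,f)=0$ and the last term is omitted. Now \eqref{eq:claim} follows from $m_y\le2d_y$ and the Cauchy--Schwarz inequality for $\Phi_y$.

Suppose next that $d_y=0$. Then $m_y=0$ and $M^y=0$, so $H_y=Q_y+E_yt^2/\Lambda$. We show that $H_y(f)\le0$.
\begin{itemize}
\item If $Q_y(v,\cdot)\ne0$ on $V'$, apply Lemma \ref{lem:hyp}(b) to $H_y$ with $u=v$. This is allowed since $H_y(v,f)=0$ by \eqref{eq:ker}. Otherwise $Q_y$ depends only on $s$ and $t$, as its entries are nonnegative, and one of the next two cases occurs.
\item If $Q_y(e_{\ell-1},\cdot)\ne0$ on $V'$, then Lemma \ref{lem:deg} and \eqref{eq:ker} give $H_y(e_{\ell-1},f)=Q_y(e_{\ell-1},f)=0$. Apply Lemma \ref{lem:hyp}(b) to $H_y$ with $u=e_{\ell-1}$.
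\item In the remaining case $Q_y=ct^2$ with $c\ge E_y$. If $c=0$, then $H_y=0$. If $c>0$, Lemma \ref{lem:deg} shows that $Q(e_\ell,\cdot)$ is the functional $c't$ for some $c'>0$. Thus $Q(e_\ell,v)=0<Q(e_\ell)$, which forces $Q(v)=0$ by Lemma \ref{lem:hyp}(a), and so $M=0$. Pairing $f$ with $e_\ell$ now gives $(c'+\lambda E)t=0$. Hence $t=0$ and $H_y(f)=0$.
\end{itemize}
This proves \eqref{eq:claim}.

\medskip\noindent\emph{Step 4: summation.}
By Lemma \ref{lem:links}(b) and \eqref{eq:ker},
\[
\sum_yH_y(f)=-\lambda\Phi(f)+\cL(f)+\frac{\widetilde\Phi(f)}{\Lambda}.
\]
Sum \eqref{eq:claim} over $y$, and use \eqref{eq:cap} and the identity $\frac1\Lambda-\frac2{\Lambda(\Lambda+2)}=\frac1{\Lambda+2}$. Together with \eqref{eq:convert} this yields
\[
\frac{\Phi(f)}{\Lambda+3}\le\frac{\widetilde\Phi(f)}{\Lambda+2}+\cL(f)\le(\lambda+4\lambda^2)\,\Phi(f).
\]
But
\[
\lambda+4\lambda^2<\frac{\Lambda+11}{(\Lambda+7)^2}<\frac1{\Lambda+3},
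\]
so $\Phi(f)=0$. By Theorem \ref{thm:hyp} and Lemma \ref{lem:pencil}, the form $Q+\Phi/(\Lambda+7)$ is hyperbolic. This completes the proof of Proposition \ref{prop:corr}, and with it the proofs of Theorems \ref{thm:main} and \ref{thm:strong}.\qed

\section{Supercritical posets}\label{sec:supercrit}
By \cite[Lemma 5.1 and Proposition 5.7]{MS24}, a poset with $N_=>0$ is \emph{supercritical} in the sense of that paper exactly when
\begin{equation}\label{eq:super}
\Big|\bigcup_{i\in S}\beta_i\Big|\ge2+\sum_{i\in S}b^*_i\qquad\text{for every nonempty }S\subseteq\{i:b^*_i>0\}.
\end{equation}
We will need only one consequence of this condition: the highest occupied level has room for two more elements.

\begin{lemma}\label{lem:super}
Let $(\gamma,b,j)$ be a state with $j\ge\ell$. Suppose that
\[
Q(v)>0\qquad\text{and}\qquad Q(e_{\ell-1})=Q(e_{\ell-1},e_\ell)=Q(e_\ell)>0.
\]
Then in no ordering counted by $Z_\gamma(b+e_{\ell-1}+e_\ell)$ does the first element at level $\ell$ lie above $x_\ell$.
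\end{lemma}

\begin{proof}
We use induction on $|\gamma|+j$. If $j=\ell$ and $b_\ell=0$, then $Q(e_{\ell-1})>0$ shows that no element of $\gamma$ lies above $x_\ell$. If $j>\ell$ and $b_j=0$, then $Q(e_\ell)>0$ gives $\gamma\cap\beta_j\subseteq\beta_{j-1}$ as before. Hence $Z_\gamma(b+2e_{j-1})\ge Z_\gamma(b+2e_j)=Q(v)>0$, and we pass to the state $(\gamma,b,j-1)$.

Let $b_j>0$, and let $Y$ be the set of $y\in\gm$ for which $Q_y$ is nonzero on the span of $e_{\ell-1}$ and $e_\ell$. Every ordering in question ends with some $y\in Y$, and this $y$ is not the first element at level $\ell$. So it suffices to verify the assumptions for the states $(\gamma-y,b-e_j,j)$ with $y\in Y$.

Suppose that $Q_y(v)=Q(g_y,v)=0$ for some $y\in Y$. Then $Q(g_y)=0$, and Lemma \ref{lem:hyp}(b) with $u=v$ gives $Q_y(v,\cdot)=Q(g_y,\cdot)=0$. Lemma \ref{lem:deg} then gives $Q(e_i,v)=0$ for some $i\in\{\ell-1,\ell\}$, which contradicts Lemma \ref{lem:hyp}(a). Thus $Q_y(v)>0$ for all $y\in Y$.

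Put $f:=e_{\ell-1}-e_\ell$. Since $Q(e_\ell,f)=Q(f)=0$, Lemma \ref{lem:hyp}(b) gives $f\in\ker Q$. So $Q_y(v,f)=Q(g_y,f)=0$, and $Q_y(f)\le0$ for $y\in Y$. These numbers sum to $Q(f)=0$ by Lemma \ref{lem:links}(b), so they all vanish. By Lemma \ref{lem:hyp}(b) again, $f\in\ker Q_y$. Hence $Q_y(e_{\ell-1})=Q_y(e_{\ell-1},e_\ell)=Q_y(e_\ell)$, and this value is positive since $y\in Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}(iv)]
Let $j$ be the largest index above $\ell$ with $b^*_j>0$, and let $j=\ell$ if there is none. It suffices to show that $Z_\alpha(b^*+2e_j)>0$. Indeed, by part (i), Lemma \ref{lem:super} then applies to $(\alpha,b^*,j)$ and gives $U=0$, and we already know that $L=U$.

If $j=\ell$, this number is $N_->0$. That covers $\ell=k$, and the case $\ell=1$ follows by duality. Now let $j>\ell$ and assume \eqref{eq:super}. By Hall's theorem we can list the elements of $\alpha$ according to $b^*+2e_j$ so that every element at level $i$ lies in $\beta_i$. If $u<w$ but $w$ is listed before $u$, exchange them. Since $l$ and $r$ are order-preserving, each element still lies in the set $\beta_i$ of its level. The exchange reduces the number of inversions relative to any fixed ordering of $\alpha$. So the process ends with an ordering counted by $Z_\alpha(b^*+2e_j)$.
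\end{proof}

\section*{Notation index}
\begin{itemize}
\item $N_\circ$, $\Delta$: Stanley's counts and their defect; \eqref{eq:Stanley}.
\item $U,L,F,\Gamma,E_\pm$: counts of comparable companions; Section 1.3.
\item $l,r,\beta_j,\omega_j,Z_\gamma,b^*$: ranges, weights and weighted counts; Section 2.1.
\item $A,B,C,D,R_\pm,\Delta_0$: the decomposition of $\cN_=$ and the reduced defect; Section 3.1.
\item $Q,g_y,v,d_y,\pi_y,Q_y,\cL$: the form of a state and its links; Section 5.1.
\item $V',E,M,\Phi[E,M],\Lambda(b,j)$: the correction; Section \ref{sec:correction}.
\end{itemize}

\end{document}
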